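\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Co}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Optimal stability of the $L^2$-CKN inequalities on cones]
{Sharp $L^2$-Caffarelli--Kohn--Nirenberg inequalities on cones and their optimal stability constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

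\begin{document}

\begin{abstract}
Lam, Lodha, Lu and Sengupta recently found the sharp $L^2$-Caffarelli--Kohn--Nirenberg (CKN) inequalities on orthants and proved a stability estimate for them. We extend the sharp inequalities to all open cones, and we compute the best constant in the stability estimate for every cone and all exponents for which optimizers exist. On a connected cone this constant is $\min\{\sigma|b+1-a|,\gamma\}$, where $\gamma$ is an angular spectral gap and $\sigma\in(1.3,1.59)$ is the root of an explicit scalar equation. Earlier estimates have $1$ in place of $\sigma$. The improvement is new on the whole Euclidean space as well, where the earlier constant had been stated to be sharp. We also find all cases of equality. When the radial term gives the minimum, the best constant is not a spectral gap, and it is attained by an explicit Laguerre series having two nearest optimizers. The proof combines a duality argument with the construction of a path of two-point combinations of optimizers.
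\end{abstract}

\maketitle

\section{Introduction}

Among the weighted interpolation inequalities of Caffarelli, Kohn and Nirenberg \cite{CKN}, those in which all norms are of $L^2$ type take the form
\begin{equation}\label{eq:CKN}
\left(\int\frac{|\nabla u|^2}{|x|^{2b}}\,dx\right)^{1/2}
\left(\int\frac{u^2}{|x|^{2a}}\,dx\right)^{1/2}
\ge C\int\frac{u^2}{|x|^{a+b+1}}\,dx .
\end{equation}
The Heisenberg uncertainty principle, the hydrogen uncertainty principle and the Hardy inequality correspond to $(a,b)=(-1,0)$, $(0,0)$ and $(1,0)$. On $\R^n$, the best constant and the optimizers are due to Costa \cite{Cos08} and Catrina and Costa \cite{CC09}; see also \cite{CFL21}. The constant increases when the origin is moved to the boundary. On the orthants
\[
\R^n_{k,+}=\{x\in\R^n:\ x_{n-k+1}>0,\dots,x_n>0\},
\]
it was computed by Lam, Lodha, Lu and Sengupta, first for the Heisenberg principle \cite{LLLS1} and then for all $(a,b)$ \cite{LLLS2}.

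A stability estimate bounds the deficit in a sharp inequality from below by the distance to the optimizers. For the Sobolev inequality such an estimate was asked for by Brezis and Lieb \cite{BL85} and proved by Bianchi and Egnell \cite{BE91}. Explicit lower bounds for its constant were given in \cite{DEFFL}. K\"onig \cite{Kon1,Kon2} showed that the best constant lies strictly below the value given by the linearized problem, and that it is attained. For the Heisenberg principle, stability was proved in \cite{MV21,Fat21}, and with the best constant in \cite{CFLL24}. The full family \eqref{eq:CKN} was treated on $\R^n$ by Do, Lam, Lu and Nguyen \cite{DLLN1}, and on orthants in \cite{LLLS2}. Further remainder terms, and a version for the radial derivative, can be found in \cite{DLLN2} and \cite{WW26}.

We now fix the notation. Let $n\ge2$, let $\Omega\subset\Sn$ be any nonempty open set, and let
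\[
\Co=\{r\theta:\ r>0,\ \theta\in\Omega\}.
\]
Let $0\le\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta_{\Sn}$ on $\Omega$, with form domain $H^1_0(\Omega)$. Let $(\varphi_j)$ be a corresponding orthonormal basis, and let $\mathcal V_j$ be the eigenspace of $\lambda_j$. If $\Omega$ is connected, then $\lambda_1<\lambda_2$. Functions are real-valued unless we say otherwise. We assume throughout that
\[
\tau:=b+1-a\ne0,
\]
since for $\tau=0$ the inequality is a weighted Hardy inequality and has no optimizers. We set
\[
\Theta_j=\sqrt{(n-2b-2)^2+4\lambda_j},\qquad
\gamma_j=\frac{\Theta_j-\Theta_1}{2},\qquad
C=\frac{|\tau|+\Theta_1}{2},
\]
\[
g_{j,B}(r)=r^{m_j}e^{-Br^\tau/|\tau|},\qquad
m_j=\frac{-(n-2b-2)+\sgn(\tau)\Theta_j}{2},\qquad B>0 .
\]
Denote the three integrals in \eqref{eq:CKN}, taken over $\Co$, by $I(u)$, $J(u)$ and $M(u)$, in this order. Let $S_{a,b}(\Co)$ be the completion of $C_c^\infty(\Co)$ in the norm $(I+J)^{1/2}$, and define
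\[
E=\{g_{1,B}(r)\varphi(\theta):\ B>0,\ \varphi\in\mathcal V_1\},
\]
\[
\rho(u)=\sqrt{I(u)J(u)}-C\,M(u),\qquad d(u)^2=\inf_{v\in E}M(u-v).
\]
In this notation, Theorems 1.1 and 1.6 of \cite{LLLS2} read as follows (see the proof of Corollary \ref{C:orthant}). The case $k=0$ is contained in \cite{CC09,DLLN1}.

\begin{theorema}\label{Th:A}
Let $\Co=\R^n_{k,+}\setminus\{0\}$ with $0\le k\le n$. Then $C$ is the best constant in \eqref{eq:CKN}, the set of optimizers is $E$, and
\begin{equation}\label{eq:old}
\rho(u)\ge\min\{|\tau|,\gamma_2\}\,d(u)^2\qquad\text{for all }u\in S_{a,b}(\Co).
\end{equation}
\end{theorema}

Our purpose is to remove the restriction to orthants and to replace the constant in \eqref{eq:old} by the best one. The first task needs only separation of variables.

\begin{theorem}\label{Th:cone}
On every open cone $\Co$ one has $\rho(u)\ge0$ for all $u\in S_{a,b}(\Co)$, with equality if and only if $u\in E$. In particular, $C$ is the best constant in \eqref{eq:CKN} on $\Co$.
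\end{theorem}

The second task is the main part of the paper. For $\kappa\ge1$, $1<s\le2$ and $0\le y<1$, put
\begin{equation}\label{eq:G}
G_s(y)=(1-y)^\kappa\sum_{\ell\ \mathrm{odd}}\frac{(\kappa)_\ell}{\ell!}\,\frac{s}{s-\ell}\,y^\ell ,
\end{equation}
where $(\kappa)_\ell=\kappa(\kappa+1)\cdots(\kappa+\ell-1)$. By Lemma \ref{L:sigma} there is exactly one number $\sigma=\sigma(\kappa)\in(1,2)$ with
\begin{equation}\label{eq:sigma}
\max_{0\le y<1}G_\sigma(y)=1 .
\end{equation}
The maximum is attained at a single point $\xi=\xi(\kappa)$, and
\[
\frac{13}{10}<\sigma(\kappa)<\frac{e}{e-1}\qquad\text{for all }\kappa\ge1 .
\]
On the cone $\Co$ we take $\kappa=1+\Theta_1/|\tau|$. With $L^{(\alpha)}_\ell$ denoting the generalized Laguerre polynomials, we define
\begin{equation}\label{eq:U}
U(r\theta)=g_{1,1}(r)\varphi_1(\theta)\sum_{\ell\ \mathrm{odd}}\frac{\xi^{\ell/2}}{\sigma-\ell}\,
L_\ell^{(\kappa-1)}\!\left(\frac{2r^\tau}{|\tau|}\right).
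\end{equation}

\begin{theorem}[Optimal stability]\label{Th:main}
Assume that $\lambda_1<\lambda_2$, as is the case when $\Omega$ is connected. Then for all $u\in S_{a,b}(\Co)$,
\begin{equation}\label{eq:main}
\rho(u)\ge S\,d(u)^2,\qquad
S=\min\left\{|\tau|\,\sigma\!\left(1+\frac{\Theta_1}{|\tau|}\right),\ \frac{\Theta_2-\Theta_1}{2}\right\},
\end{equation}
and $S$ is the best possible constant. Equality holds if and only if $u(\lambda x)$, for some $\lambda>0$, has the following form, where $c\in\R$ and $\varphi\in\mathcal V_2$:
\begin{enumerate}
\item[(i)] $c\,g_{1,1}\varphi_1$ or $c\,U$, if $\sigma|\tau|<\gamma_2$;
\item[(ii)] $c\,g_{1,1}\varphi_1+g_{2,1}\varphi$, if $\sigma|\tau|>\gamma_2$;
\item[(iii)] $c\,g_{1,1}\varphi_1+g_{2,1}\varphi$ or $c\,U+g_{2,1}\varphi$, if $\sigma|\tau|=\gamma_2$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Orthants and the whole space]\label{C:orthant}
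On $\R^n_{k,+}\setminus\{0\}$, $0\le k\le n$, the best stability constant is given by \eqref{eq:main} with
\[
\lambda_1=k(n+k-2),\qquad
\lambda_2=\begin{cases}(k+1)(n+k-1),&k<n,\\ 2n(n+2),&k=n.\end{cases}
\]
It is strictly larger than the constant in \eqref{eq:old} if and only if $|\tau|<\gamma_2$.
\end{corollary}

For example, the hydrogen uncertainty principle on $(0,\infty)^n$ has $\tau=1$, $\Theta_1=3n-2$ and $\gamma_2=2$. Its best stability constant is therefore $\sigma(3n-1)$, while \eqref{eq:old} gives $1$. On $\R^n$ with $b=0$ the best constant is $\min\{\sigma|1-a|,1\}$, which improves \eqref{eq:old} whenever $0<|1-a|<1$. Numerically, $\sigma(1)\approx1.312$ and $\sigma(\kappa)\approx1.533$ for large $\kappa$; these values are not used below.

\begin{remark}\label{R:DLLN}
On $\R^n$, the constant in \eqref{eq:old} is stated in \cite[Theorem 1.1]{DLLN1} to be sharp and attained for all parameters. The inequality proved there is correct, but Corollary \ref{C:orthant} shows that, for real-valued functions, its constant is not sharp when $|\tau|<\gamma_2$. The reason is as follows. The value $|\tau|$ comes from a weighted Poincar\'e inequality, which measures the distance to the optimizers with one fixed $B$. The radial extremal of that inequality is tangent to $E$, so the distance drops as soon as $B$ is allowed to vary. The sharpness of the Poincar\'e inequalities of \cite{DLLN1,LLLS2} is not affected.
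\end{remark}

The remaining cones, those with $\lambda_1=\lambda_2$, are much easier and give no gain.

\begin{proposition}\label{P:multiple}
Let $\gamma_*$ be the smallest positive $\gamma_j$. If $\lambda_1=\lambda_2$, the best constant in $\rho\ge S\,d^2$ is $\min\{|\tau|,\gamma_*\}$, and it is attained outside $E$. The same holds on every cone for complex-valued functions, if the functions $\varphi$ in the definition of $E$ are allowed to be complex.
\end{proposition}

\begin{remark}
Let $D\subset\R^n\setminus\{0\}$ be open and nonempty, with $\lambda D\subset D$ for $0<\lambda<1$. An open convex set with $0\in\partial D$ is an example. Every compact subset of the cone $\Co=\bigcup_{\lambda>0}\lambda D$ lies in a dilate of $D$. By scale invariance and density, all the constants above remain optimal when $u$ is restricted to $C_c^\infty(D)$ and extended by zero.
\end{remark}

Theorem \ref{Th:main} rests on an inequality for sequences. For $\kappa\ge1$ and $-1<z<1$, let $\psi(z)$ be the unit vector of $\ell^2(\mathbb N_0)$ with entries
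\[
\psi_\ell(z)=(1-z^2)^{\kappa/2}\left(\frac{(\kappa)_\ell}{\ell!}\right)^{1/2}z^\ell .
\]
These are the $SU(1,1)$ coherent states with real parameter \cite{Per86}, though no representation theory will be needed. Put
\[
\mu(f)=\sup_{-1<z<1}|\langle f,\psi(z)\rangle|,\qquad
f^*_\ell=\begin{cases}\dfrac{\sigma}{\sigma-\ell}\,\psi_\ell(\sqrt\xi),&\ell\text{ odd},\\[2mm] 0,&\ell\text{ even}.\end{cases}
\]

\begin{theorem}\label{Th:seq}
Let $\kappa\ge1$. Every real sequence $f$ with $\sum_\ell \ell f_\ell^2<\infty$ satisfies
\begin{equation}\label{eq:seq}
\sum_{\ell\ge0}\ell f_\ell^2\ \ge\ \sigma(\kappa)\bigl(\|f\|^2-\mu(f)^2\bigr).
\end{equation}
Equality holds if and only if $f$ is a multiple of $\psi(0)$ or of $f^*$.
\end{theorem}

The reduction to Laguerre expansions is taken from \cite{DLLN1,LLLS2}. The interplay between the first two Laguerre modes and the choice of the nearest scale was examined by Wei and Wu \cite{WW26} for the radial derivative. In their setting the angular factor of an optimizer is arbitrary and the constant $|\tau|$ is sharp. The main test function for Proposition \ref{P:multiple} is adapted from their equality cases.

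The new ingredient here is the proof of \eqref{eq:seq}. The form $\sum(\ell-\sigma)f_\ell^2$ has two negative directions. For each ratio $f_1/f_0$ we remove them by testing $f$ against a suitable combination of two coherent states. That such a combination always exists follows from the intermediate value theorem, once we have a path of them with the right endpoints.

Section \ref{S:prelim} diagonalizes the energy and constructs $\sigma$. Theorem \ref{Th:cone} is proved in Section \ref{S:cone}, and Theorem \ref{Th:seq} in Section \ref{S:seq}. Section \ref{S:stab} contains the proofs of the stability results. A density statement is deferred to the Appendix.

\section{Preliminaries}\label{S:prelim}

\subsection{Laguerre expansions on a cone}

We use the following classical facts \cite[Sections 5.1 and 5.7]{Sze}. For $\alpha\ge0$, the functions
\[
e^{(\alpha)}_\ell(t)=\left(\frac{\ell!}{\Gamma(\ell+\alpha+1)}\right)^{1/2}t^{\alpha/2}e^{-t/2}L^{(\alpha)}_\ell(t),\qquad \ell\ge0,
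\]
form an orthonormal basis of $L^2(0,\infty)$. They satisfy
\begin{equation}\label{eq:ode}
\mathcal L_\alpha e^{(\alpha)}_\ell=\Bigl(\ell+\frac{\alpha+1}{2}\Bigr)e^{(\alpha)}_\ell,
\qquad \mathcal L_\alpha v:=-(tv')'+\Bigl(\frac{\alpha^2}{4t}+\frac t4\Bigr)v,
\end{equation}
and, for $|z|<1$,
\begin{equation}\label{eq:gen}
\sum_{\ell\ge0}L^{(\alpha)}_\ell(t)z^\ell=(1-z)^{-\alpha-1}e^{-tz/(1-z)} .
\end{equation}
Set $h=(n-2b-2)/2$, $\alpha_j=\Theta_j/|\tau|$, $t=2r^\tau/|\tau|$, and
\[
\Phi_{j,\ell}(r\theta)=\sqrt2\,r^{-h}e^{(\alpha_j)}_\ell(t)\,\varphi_j(\theta).
\]
Note that $\Phi_{j,0}$ is a positive multiple of $g_{j,1}\varphi_j$.

\begin{lemma}\label{L:diag}
The functions $\Phi_{j,\ell}$ form an orthonormal basis of $L^2(\Co,|x|^{-a-b-1}dx)$. The space $S_{a,b}(\Co)$ consists of those $u=\sum u_{j,\ell}\Phi_{j,\ell}$ for which the series below converges, and
\begin{equation}\label{eq:N}
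\mathcal N(u):=\frac{I(u)+J(u)}{2}-C\,M(u)=\sum_{j\ge1}\sum_{\ell\ge0}\bigl(\gamma_j+|\tau|\ell\bigr)u_{j,\ell}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $u=\sqrt2\,r^{-h}v(t,\theta)$. For either sign of $\tau$ we have $r\partial_r=\tau t\partial_t$, and the measure $dr/r$ becomes $dt/(|\tau|t)$. Hence $M(u)=\iint v^2\,dt\,d\theta$, which gives the first assertion.

Let $u\in C_c^\infty(\Co)$. In $I(u)$, the cross term $-2hv\,r\partial_rv$ integrates to zero against $dr/r$. Therefore
\begin{equation}\label{eq:norm}
\frac{I(u)+J(u)}2=|\tau|\int_\Omega\int_0^\infty\left(t v_t^2+\frac{h^2v^2+|\nabla_\theta v|^2}{\tau^2t}+\frac t4v^2\right)dt\,d\theta .
\end{equation}
The coefficients $v_j(t)=\int_\Omega v\varphi_j\,d\theta$ lie in $C_c^\infty(0,\infty)$, and $(h^2+\lambda_j)/\tau^2=\alpha_j^2/4$. So the right-hand side of \eqref{eq:norm} equals $|\tau|\sum_j\langle\mathcal L_{\alpha_j}v_j,v_j\rangle$. By \eqref{eq:ode} and Parseval's identity, this is $\sum_{j,\ell}(C+\gamma_j+|\tau|\ell)u_{j,\ell}^2$.

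Since $C>0$, the coefficient map extends to an isometry from $S_{a,b}(\Co)$ into the corresponding weighted sequence space. It is onto, because every $\Phi_{j,\ell}$ belongs to $S_{a,b}(\Co)$ by the Appendix.
\end{proof}

\subsection{The distance to the optimizers}

Let $\kappa=\alpha_1+1$ and suppose that $\lambda_j=\lambda_1$. By \eqref{eq:gen}, the function $\sum_\ell\psi_\ell(z)\Phi_{j,\ell}$ is a positive multiple of $g_{1,B}\varphi_j$ with $B=(1+z)/(1-z)$. As $z$ runs over $(-1,1)$, the number $B$ runs over $(0,\infty)$. Projecting orthogonally for each fixed $B$, we get
\begin{equation}\label{eq:dist}
d(u)^2=\sum_{j,\ell}u_{j,\ell}^2-\sup_{-1<z<1}\ \sum_{j:\,\lambda_j=\lambda_1}\Bigl(\sum_\ell u_{j,\ell}\psi_\ell(z)\Bigr)^2 .
\end{equation}

\subsection{The constant \texorpdfstring{$\sigma$}{sigma}}

From now on $\eps=1/(\kappa+1)\in(0,\frac12]$.

\begin{lemma}\label{L:sigma}
For $\kappa\ge1$, equation \eqref{eq:sigma} has exactly one solution $\sigma\in(1,2)$. The function $G_\sigma$ has a unique maximum point $\xi$, and $0<\xi<\eps$. Moreover,
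\begin{equation}\label{eq:sigmabounds}
\frac{13}{10}<\sigma<\frac e{e-1}<\frac{19}{12},\qquad\text{and}\qquad \sigma<\frac32\ \text{ if }\kappa\le4 .
\end{equation}
\end{lemma}

\begin{proof}
Write $G_s=\frac{s}{s-1}\,p\,(1-R_s)$, where
\[
p(y)=\kappa y(1-y)^\kappa,\qquad
R_s(y)=\sum_{\ell\ge3,\ \mathrm{odd}}\frac{s-1}{\ell-s}\,\frac{(\kappa)_\ell}{\kappa\,\ell!}\,y^{\ell-1}.
\]
The function $p$ increases up to $y=\eps$ and then decreases. Its maximum $p(\eps)=(1+1/\kappa)^{-\kappa-1}$ increases with $\kappa$ and lies in $[\frac14,\frac1e)$.

The series $R_s$ has positive coefficients. Hence $G_s>0$ exactly on an interval with left endpoint $0$, and on that interval $\log G_s$ is a strictly concave function of $\log y$. Its derivative is negative for $y\ge\eps$. So $G_s$ has a unique maximum point, which lies in $(0,\eps)$. For $y>0$, every term of \eqref{eq:G} is strictly decreasing in $s$. Thus $\max G_s$ is continuous and strictly decreasing in $s\in(1,2]$.

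We have $\max G_2<2/e<1$. On the other hand, $\frac{(\kappa+\ell)\eps}{\ell+1}\le\frac12$ for $\ell\ge1$. Therefore
\[
R_{13/10}(\eps)\le\frac3{17}\sum_{\ell\ge3,\ \mathrm{odd}}2^{1-\ell}=\frac1{17},
\qquad G_{13/10}(\eps)\ge\frac{13}{3}\cdot\frac14\cdot\frac{16}{17}>1 .
\]
This gives existence, uniqueness and the lower bound. Finally, $1=G_\sigma(\xi)<\frac{\sigma}{\sigma-1}p(\eps)$, so that $\frac{\sigma}{\sigma-1}>(1+1/\kappa)^{\kappa+1}$. The right-hand side always exceeds $e>\frac{19}{7}$, and for $\kappa\le4$ it is at least $(5/4)^5>3$.
\end{proof}

\section{The sharp inequality on cones: proof of Theorem \ref{Th:cone}}\label{S:cone}

For $\lambda>0$ let $u_\lambda(x)=\lambda^{(n-a-b-1)/2}u(\lambda x)$. Then
\[
I(u_\lambda)=\lambda^\tau I(u),\qquad J(u_\lambda)=\lambda^{-\tau}J(u),\qquad M(u_\lambda)=M(u).
\]
These dilations preserve $E$, $\rho$ and $d$. If $u\neq0$, then $J(u)>0$. Also $I(u)>0$, for otherwise $\mathcal N(u_\lambda)$ would be negative for some $\lambda$, contrary to \eqref{eq:N}. We may therefore choose $\lambda$ so that $I(u_\lambda)=J(u_\lambda)$. Together with the arithmetic--geometric mean inequality, this gives
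\begin{equation}\label{eq:min}
\rho(u)=\min_{\lambda>0}\mathcal N(u_\lambda).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Th:cone}]
By \eqref{eq:N}, we have $\mathcal N\ge0$, and $\mathcal N$ vanishes exactly on the span of those $\Phi_{j,0}$ with $\lambda_j=\lambda_1$. This span is $g_{1,1}\mathcal V_1$, and the union of its dilates is $E$. The theorem now follows from \eqref{eq:min}.
\end{proof}

\section{A sharp inequality for sequences: proof of Theorem \ref{Th:seq}}\label{S:seq}

Fix $\kappa\ge1$, and let $\sigma$ and $\xi$ be as in Lemma \ref{L:sigma}. Put $z_*=\sqrt\xi$ and
\[
Q(f)=\sum_{\ell\ge0}(\ell-\sigma)f_\ell^2,\qquad
(\RR\eta)_\ell=\frac{\sigma}{\sigma-\ell}\,\eta_\ell,\qquad
T(\eta)=\langle\RR\eta,\eta\rangle .
\]
Inequality \eqref{eq:seq} says that $Q(f)+\sigma\mu(f)^2\ge0$. If
\[
\eta^*=\tfrac12\bigl(\psi(z_*)-\psi(-z_*)\bigr),
\]
then $f^*=\RR\eta^*$ and $T(\eta^*)=G_\sigma(\xi)=1$.

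\subsection{The kernel and the extremal sequence}

For $|y|<1$ define
\[
P(y)=(1-y)^{-\kappa},\qquad
F(y)=\sum_{\ell\ge0}\frac{(\kappa)_\ell}{\ell!}\frac{\sigma}{\sigma-\ell}y^\ell,\qquad
A(y)=1-\frac{F(y)}{P(y)} .
\]
Then
\begin{equation}\label{eq:kernel}
\langle\RR\psi(z),\psi(w)\rangle=\frac{F(zw)}{\sqrt{P(z^2)P(w^2)}},\qquad T(\psi(z))=1-A(z^2).
\end{equation}
The equation $G_\sigma(\xi)=1$ reads $F(\xi)-F(-\xi)=2P(\xi)$, that is,
\begin{equation}\label{eq:Fminus}
-F(-\xi)=P(\xi)\bigl(1+A(\xi)\bigr).
\end{equation}
Write $D=y\,\frac{d}{dy}$ and $\nu(y)=D\log P(y)=\kappa y/(1-y)$. Since
\[
PA=\sum_{\ell\ge1}\frac{(\kappa)_\ell}{\ell!}\frac{\ell}{\ell-\sigma}y^\ell,
\]
we have
\begin{equation}\label{eq:DA}
D(PA)=\sigma PA+\nu P
\end{equation}
and
\begin{equation}\label{eq:beta}
P(y)A(y)=\frac{\kappa y}{\sigma-1}\,\beta(y),\qquad
\beta(y)=-1+\sum_{i\ge1}\frac{\sigma-1}{i+1-\sigma}\,\frac{(\kappa+1)_i}{i!}\,y^i .
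\end{equation}
On $[0,1)$ the function $\beta$ increases from $-1$ to $+\infty$, with positive derivative. Let $y_0$ be its zero. Then
\begin{equation}\label{eq:signA}
A<0\ \text{on }(0,y_0),\qquad A>0\ \text{on }(y_0,1),\qquad A'(y_0)>0 .
\end{equation}

\begin{lemma}\label{L:fstar}
We have $\mu(f^*)=\langle f^*,\psi(z_*)\rangle=1$, and $f^*$ gives equality in \eqref{eq:seq}.
\end{lemma}

\begin{proof}
The function $z\mapsto\langle f^*,\psi(z)\rangle$ is odd, so it suffices to consider $z\ge0$. By \eqref{eq:kernel},
\[
\langle f^*,\psi(z)\rangle=G_\sigma(zz_*)\,\frac{P(zz_*)}{\sqrt{P(z^2)P(z_*^2)}}
=G_\sigma(zz_*)\,\langle\psi(z),\psi(z_*)\rangle .
\]
As $0<\langle\psi(z),\psi(z_*)\rangle\le1$, this is at most $1$, with equality exactly at $z=z_*$.

For a lower bound, note that $\sum_\ell\ell\,\psi_\ell(z_*)^2=\nu(\xi)<\nu(\eps)=1$. Dropping the nonnegative term with $\ell=1$, we obtain
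\[
\langle f^*,\psi(z)\rangle\ge-\frac{\sigma}{3-\sigma}\Bigl(\sum_{\ell\ge3}\psi_\ell(z_*)^2\Bigr)^{1/2}
\ge-\frac{19}{17\sqrt3}>-1 .
\]
Hence $\mu(f^*)=1$. Finally, $Q(f^*)=-\sigma T(\eta^*)=-\sigma$.
\end{proof}

\subsection{A comparison lemma}

The next lemma contains the only numerical estimates in the proof, apart from \eqref{eq:sigmabounds}. They all involve rational numbers only.

\begin{lemma}\label{L:compare}
Suppose that $y_0<\xi$. Put $\delta_0=\log(\xi/y_0)$ and $H=A/\nu^2$. Then $\xi e^{\delta_0}<1$, and
\[
H(\xi e^{\delta})>H(\xi e^{-\delta})\qquad\text{for }0<\delta\le\delta_0 .
\]
\end{lemma}

\begin{proof}
We use the variable $Y=y/\eps$, in which
\[
\frac{(\kappa+1)_i}{i!}y^i=c_iY^i,\qquad c_i=\frac1{i!}\prod_{j=0}^{i-1}(1+j\eps).
\]
Define
\[
(\bar\eps,\bar\sigma,\Lambda)=
\begin{cases}
\bigl(\frac15,\frac{19}{12},\frac53\bigr),&\kappa\ge4,\\[1mm]
\bigl(\frac12,\frac32,\frac43\bigr),&1\le\kappa<4 .
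\end{cases}
\]
Then $\eps\le\bar\eps$ and, by \eqref{eq:sigmabounds}, $\sigma<\bar\sigma$. We shall use twice that $(1+i\bar\eps)/(i+2)$ is nonincreasing in $i$, which holds because $\bar\eps\le\frac12$.

\medskip\noindent
\textbf{Step 1: $e^{\delta_0}<\Lambda$.}
The numbers $c_i\frac{\sigma-1}{i+1-\sigma}\Lambda^{-i}$ increase with $\eps$ and with $\sigma$. Let $\mathsf a_i$ be their values at $(\bar\eps,\bar\sigma)$. For $i\ge2$,
\[
\frac{\mathsf a_{i+1}}{\mathsf a_i}=\frac{1+i\bar\eps}{i+1}\cdot\frac{i+1-\bar\sigma}{i+2-\bar\sigma}\cdot\frac1\Lambda
\le\frac{1+i\bar\eps}{(i+2)\Lambda}\le\frac{1+2\bar\eps}{4\Lambda}=:r_1 .
\]
The values are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc|c}
&\mathsf a_1&\mathsf a_2&r_1&\mathsf a_1+\mathsf a_2/(1-r_1)\\ \hline
\kappa\ge4&\frac{21}{25}&\frac{189}{2125}&\frac{21}{100}&<0.96\\
\kappa<4&\frac34&\frac9{64}&\frac38&=0.975
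\end{array}
\]
Thus $\beta(\eps/\Lambda)\le-1+\sum\mathsf a_i<0$, and so $y_0>\eps/\Lambda$. Since $\xi<\eps$, it follows that $e^{\delta_0}<\Lambda$ and $\xi e^{\delta_0}<\eps\Lambda<1$.

\medskip\noindent
\textbf{Step 2: the derivative of $H$.}
By \eqref{eq:beta}, $H(y)=(1-y)^{\kappa+2}\beta(y)/\bigl((\sigma-1)\kappa y\bigr)$. Hence
\[
DH=\frac{(1-y)^{\kappa+1}}{(\sigma-1)\kappa y}\Bigl[(1-y)(D\beta-\beta)-(\kappa+2)y\beta\Bigr].
\]
Write $\beta=\sum\beta_iy^i$. The bracket has constant term $1$. For $i\ge1$, its coefficient of $y^i$ is
\[
(i-1)\beta_i-(\kappa+i)\beta_{i-1}
=(\sigma-1)\frac{(\kappa+1)_i}{i!}\left(\frac{i-1}{i+1-\sigma}-\frac{i}{i-\sigma}\right).
\]
Consequently
\begin{equation}\label{eq:DH}
DH(y)=\frac{\kappa+1}{(\sigma-1)\kappa}\,(1-y)^{\kappa+1}\,W(y/\eps),
\end{equation}
where
\[
W(Y)=1+\frac1Y-\sum_{i\ge2}c_i\omega_iY^{i-1},\qquad
\omega_i=\frac{(\sigma-1)(2i-\sigma)}{(i-\sigma)(i+1-\sigma)}>0 .
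\]
In particular, $W$ is decreasing on $(0,1/\eps)$.

\medskip\noindent
\textbf{Step 3: $\int_{-\delta}^{\delta}W(e^s)\,ds>0$ for $0<\delta\le\log\Lambda$.}
Integrating term by term,
\begin{equation}\label{eq:intW}
\frac1{2\sinh\delta}\int_{-\delta}^{\delta}W(e^s)\,ds
=1+\frac{\delta}{\sinh\delta}-\sum_{i\ge2}c_i\omega_i\frac{\sinh((i-1)\delta)}{(i-1)\sinh\delta}.
\end{equation}
We have $\delta/\sinh\delta\ge1/\cosh\delta\ge1/\cosh(\log\Lambda)$. Each term of the series is nondecreasing in $\eps$, $\sigma$ and $\delta$. Let $\mathsf b_i$ be its value at $(\bar\eps,\bar\sigma,\log\Lambda)$. For $1<\sigma<2$ and $i\ge2$,
\[
\frac{\omega_{i+1}}{\omega_i}=\frac{2i+2-\sigma}{2i-\sigma}\cdot\frac{i-\sigma}{i+2-\sigma}
\le\frac{i}{i-1}\cdot\frac{i-1}{i+1}\le\frac{i+1}{i+2}.
\]
Also, the logarithmic derivative of $s^{-1}\sinh s$ is less than $1$. Hence, for $i\ge4$,
\[
\frac{\mathsf b_{i+1}}{\mathsf b_i}\le\frac{1+i\bar\eps}{i+2}\,\Lambda\le\frac{1+4\bar\eps}{6}\,\Lambda=:r_2 .
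\]
For $i=2,3,4$, the quotient of hyperbolic sines in \eqref{eq:intW} equals $1$, $\cosh\delta$ and $1+\frac43\sinh^2\delta$, respectively. This gives the following values, in which the factors appear in the same order as in \eqref{eq:intW}.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
&\mathsf b_2&\mathsf b_3&\mathsf b_4&r_2\\ \hline
\kappa\ge4&\frac35\cdot\frac{203}{85}<1.433&\frac7{25}\cdot\frac{371}{493}\cdot\frac{17}{15}<0.239&
\frac{14}{125}\cdot\frac{539}{1189}\cdot\frac{931}{675}<0.071&\frac12\\
\kappa<4&\frac34\cdot\frac53=1.25&\frac12\cdot\frac35\cdot\frac{25}{24}=0.3125&
\frac5{16}\cdot\frac{13}{35}\cdot\frac{481}{432}<0.13&\frac23
\end{array}
\]
Now $\sum\mathsf b_i\le\mathsf b_2+\mathsf b_3+\mathsf b_4/(1-r_2)$. In the first row this is less than $1.814<1+\frac{15}{17}$. In the second row it is less than $1.9525<1+\frac{24}{25}$. In both cases the last number is $1+1/\cosh(\log\Lambda)$, so \eqref{eq:intW} is positive.

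\medskip\noindent
\textbf{Step 4: conclusion.}
Let $0<\delta\le\delta_0$. By \eqref{eq:DH}, the difference $H(\xi e^\delta)-H(\xi e^{-\delta})$ is a positive multiple of
\[
\int_{-\delta}^\delta(1-\xi e^s)^{\kappa+1}\,W(\xi e^s/\eps)\,ds .
\]
Both factors are decreasing in $s$. By Chebyshev's integral inequality, the integral is at least
\[
\frac1{2\delta}\int_{-\delta}^\delta(1-\xi e^s)^{\kappa+1}ds\ \int_{-\delta}^\delta W(\xi e^s/\eps)\,ds .
\]
Since $\xi<\eps$, we have $W(\xi e^s/\eps)\ge W(e^s)$. Steps 1 and 3 then show that this product is positive.
\end{proof}

\subsection{A path of test vectors}

We consider vectors of the form
\begin{equation}\label{eq:eta}
\eta=q\,\psi(z)-(1-q)\,\psi(-w),\qquad \tfrac12\le q\le1,\quad z,w\in[0,1).
\end{equation}
Every such vector satisfies $|\langle f,\eta\rangle|\le\mu(f)$ for all $f$. By \eqref{eq:kernel},
\begin{equation}\label{eq:Teta}
T(\eta)-1=-q^2A(z^2)-(1-q)^2A(w^2)-2q(1-q)\left(1+\frac{F(-zw)}{\sqrt{P(z^2)P(w^2)}}\right).
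\end{equation}

\begin{lemma}\label{L:path}
There is a continuous path of vectors of the form \eqref{eq:eta}, joining $\psi(0)$ to $\eta^*$, along which $T(\eta)\ge1$. Moreover, if $\eta$ is a point of the path other than its two ends and $T(\eta)=1$, then the parameter $z$ of $\eta$ is not a critical point of $\zeta\mapsto\langle\RR\eta,\psi(\zeta)\rangle$.
\end{lemma}

\begin{proof}
Let $z_0=\sqrt{y_0}$. The path starts with $\eta=\psi(z)$ for $0\le z\le\min\{z_0,z_*\}$. On this piece $T(\eta)=1-A(z^2)$. By \eqref{eq:signA} this exceeds $1$, except at $z=0$ and at $z=z_0$, where it equals $1$. The kernel \eqref{eq:kernel} is symmetric, so
\begin{equation}\label{eq:noncrit}
\frac{d}{d\zeta}\Big|_{\zeta=z_0}\langle\RR\psi(z_0),\psi(\zeta)\rangle=-z_0A'(y_0)\ne0 .
\end{equation}
This settles the first piece. The second piece depends on the position of $y_0$.

\medskip\noindent
\textbf{Case 1: $\xi\le y_0$.}
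Keep $z=w=z_*$ and let $q$ decrease from $1$ to $\frac12$. By \eqref{eq:Fminus} and \eqref{eq:Teta},
\[
T(\eta)-1=-(2q-1)^2A(\xi)\ge0 .
\]
For $q>\frac12$, equality holds only if $\xi=y_0$. In that case we write
\[
\eta=(2q-1)\psi(z_0)+(2-2q)\eta^* .
\]
By Lemma \ref{L:fstar}, the point $z_0=z_*$ is critical for $\zeta\mapsto\langle\RR\eta^*,\psi(\zeta)\rangle$. By \eqref{eq:noncrit}, it is therefore not critical for $\zeta\mapsto\langle\RR\eta,\psi(\zeta)\rangle$.

\medskip\noindent
\textbf{Case 2: $y_0<\xi$.}
For $0\le\delta\le\delta_0$ put $y_\pm=\xi e^{\pm\delta}$. These points lie in $[y_0,1)$ by Lemma \ref{L:compare}. Let $A_\pm$, $P_\pm$, $\nu_\pm$ and $H_\pm$ denote the values of the corresponding functions at $y_\pm$. Take
\[
z=\sqrt{y_-},\qquad w=\sqrt{y_+},\qquad q=\frac{\sqrt{A_+}}{\sqrt{A_+}+\sqrt{A_-}} .
\]
Since $A=\nu^2H$ and $\nu$ is increasing, Lemma \ref{L:compare} gives $A_+\ge A_-$, so $q\ge\frac12$. At $\delta=\delta_0$ we get $\eta=\psi(z_0)$, and at $\delta=0$ we get $\eta=\eta^*$.

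Along this piece $zw=\xi$ is constant, and
\[
q^2A_-=(1-q)^2A_+=q(1-q)\sqrt{A_+A_-} .
\]
Hence \eqref{eq:Fminus} and \eqref{eq:Teta} give
\[
T(\eta)-1=\frac{2q(1-q)}{\sqrt{P_+P_-}}\bigl(\Psi(0)-\Psi(\delta)\bigr),\qquad
\Psi(\delta):=\sqrt{P_+P_-}\,\bigl(1+\sqrt{A_+A_-}\bigr).
\]
By \eqref{eq:DA}, $D\log(PA)=\sigma+\nu/A$ wherever $A>0$. So for $0<\delta<\delta_0$,
\begin{align*}
\frac{2\Psi'(\delta)}{\sqrt{P_+P_-}}
&=\nu_+-\nu_-+\sqrt{A_+A_-}\left(\frac{\nu_+}{A_+}-\frac{\nu_-}{A_-}\right)\\
&=\bigl(\sqrt{A_+}+\sqrt{A_-}\bigr)\left(\frac1{\sqrt{H_+}}-\frac1{\sqrt{H_-}}\right).
\end{align*}
This is negative by Lemma \ref{L:compare}. Thus $T(\eta)>1$ for $0<\delta<\delta_0$, and the proof is complete.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{Th:seq}]
The maps $f\mapsto-f$ and $(f_\ell)\mapsto((-1)^\ell f_\ell)$ preserve both sides of \eqref{eq:seq}. They also preserve the lines spanned by $\psi(0)$ and by $f^*$. We may therefore assume that $f_0\ge0$ and $f_1\ge0$.

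Along the path of Lemma \ref{L:path}, consider the determinant
\[
f_0(\RR\eta)_1-f_1(\RR\eta)_0 .
\]
It equals $-f_1\le0$ at $\eta=\psi(0)$, and it equals $f_0f_1^*\ge0$ at $\eta=\eta^*$. So it vanishes at some point $\eta$ of the path, which we now fix. We have $(\eta_0,\eta_1)\ne(0,0)$, because $T(\eta)\ge1$ and the terms of $T$ with $\ell\ge2$ are nonpositive. Hence there is $c\in\R$ such that
\[
f=c\,\RR\eta+\tilde f,\qquad \tilde f_0=\tilde f_1=0 .
\]
Since $(\ell-\sigma)(\RR\eta)_\ell=-\sigma\eta_\ell$, we find
\[
Q(f)=Q(\tilde f)-\sigma c^2T(\eta)-2\sigma c\langle\tilde f,\eta\rangle
=Q(\tilde f)+\sigma c^2T(\eta)-2\sigma c\langle f,\eta\rangle .
\]
With $\mu=\mu(f)$, this can be rearranged as
\begin{equation}\label{eq:identity}
Q(f)+\sigma\mu^2=Q(\tilde f)+\sigma c^2\bigl(T(\eta)-1\bigr)+\sigma\bigl(\mu-|c|\bigr)^2
+2\sigma\bigl(|c|\mu-c\langle f,\eta\rangle\bigr).
\end{equation}
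The first term on the right is nonnegative because $\sigma<2$. The second is nonnegative by Lemma \ref{L:path}, and the last because $|\langle f,\eta\rangle|\le\mu$. This proves \eqref{eq:seq}.

Suppose that equality holds and $f\ne0$. Then all four terms in \eqref{eq:identity} vanish. So $f=c\,\RR\eta$ with $c\ne0$, and moreover $T(\eta)=1$ and $|\langle f,\eta\rangle|=\mu$. Since $q>0$ in \eqref{eq:eta}, the last equality forces $|\langle f,\psi(z)\rangle|=\mu$. Thus $z$ is a critical point of $\zeta\mapsto\langle\RR\eta,\psi(\zeta)\rangle$. By Lemma \ref{L:path}, $\eta$ is $\psi(0)$ or $\eta^*$, so $f$ is a multiple of $\psi(0)$ or of $f^*$.

Conversely, both sides of \eqref{eq:seq} vanish for $\psi(0)$, and $f^*$ gives equality by Lemma \ref{L:fstar}.
\end{proof}

\section{Optimal stability on cones, on orthants and on \texorpdfstring{$\R^n$}{Rn}}\label{S:stab}

\begin{proof}[Proof of Theorem \ref{Th:main}]
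Let $u\in S_{a,b}(\Co)$. Put $f_\ell=u_{1,\ell}$ and $\Delta(f)=\|f\|^2-\mu(f)^2\ge0$. Since $\lambda_1$ is simple, \eqref{eq:dist} becomes
\[
d(u)^2=\Delta(f)+\sum_{j\ge2}\sum_{\ell\ge0}u_{j,\ell}^2 .
\]
Combining this with \eqref{eq:N}, we obtain
\begin{equation}\label{eq:split}
\begin{aligned}
\mathcal N(u)-S\,d(u)^2={}&|\tau|\Bigl(\sum_\ell\ell f_\ell^2-\sigma\Delta(f)\Bigr)+\bigl(\sigma|\tau|-S\bigr)\Delta(f)\\
&+\sum_{j\ge2}\sum_{\ell\ge0}\bigl(\gamma_j+|\tau|\ell-S\bigr)u_{j,\ell}^2 .
\end{aligned}
\end{equation}
All three terms are nonnegative, by Theorem \ref{Th:seq} and the definition of $S$. As $d$ is invariant under the dilations $u\mapsto u_\lambda$, formula \eqref{eq:min} gives \eqref{eq:main}. It also shows that equality holds in \eqref{eq:main} if and only if \eqref{eq:split} vanishes for some $u_\lambda$.

The first term of \eqref{eq:split} vanishes exactly when $f$ is a multiple of $\psi(0)$ or of $f^*$. Equivalently, $\sum_\ell f_\ell\Phi_{1,\ell}$ is a multiple of $g_{1,1}\varphi_1$ or of the function $U$ in \eqref{eq:U}; the latter belongs to $S_{a,b}(\Co)$ by Lemma \ref{L:diag}. We have $\Delta(\psi(0))=0$ and $\Delta(f^*)=\sigma^{-1}\sum\ell(f_\ell^*)^2>0$. So the second term excludes the nonzero multiples of $U$ exactly when $\sigma|\tau|>\gamma_2$.

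If $\gamma_2>\sigma|\tau|$, the third term vanishes only when $u_{j,\ell}=0$ for all $j\ge2$. If $\gamma_2\le\sigma|\tau|$, it vanishes exactly when the part of $u$ with $j\ge2$ lies in $g_{2,1}\mathcal V_2$.

This gives (i)--(iii). In each of the three cases the list contains a function with $d(u)>0$, so $S$ cannot be increased.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:orthant}]
The set $\Omega=\R^n_{k,+}\cap\Sn$ is connected. By odd reflection, as in \cite[Section 2.4]{LLLS2}, its Dirichlet eigenfunctions are the restrictions of the spherical harmonics that are odd in each of $x_{n-k+1},\dots,x_n$. A harmonic polynomial with this parity is divisible by $\pi=x_{n-k+1}\cdots x_n$, and $\pi$ is itself harmonic. So the lowest degree is $k$.

If $k<n$, the degree $k+1$ occurs, as $x_1\pi$ shows. If $k=n$, all degrees have the parity of $n$, and the degree $n+2$ occurs, as $(x_1^2-x_2^2)\pi$ shows. The degree $\ell$ corresponds to the eigenvalue $\ell(\ell+n-2)$, which gives the stated values of $\lambda_1$ and $\lambda_2$.

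With $N=n+2k$, we get $\lambda_2-\lambda_1=N-1$ for $k<n$, and $\lambda_2-\lambda_1=2N$ for $k=n$. Thus $\gamma_2$ is the number called $|s_1|$ in \cite{LLLS2} when $k<n$, and $|s_2|$ when $k=n$. This justifies the form in which we stated Theorem \ref{Th:A}. The last assertion follows from $\sigma>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:multiple}]
Taking $z=0$ in \eqref{eq:dist} and comparing with \eqref{eq:N}, we get $\mathcal N(u)\ge\min\{|\tau|,\gamma_*\}\,d(u)^2$. By \eqref{eq:min}, the same bound holds for $\rho$.

If $\gamma_j=\gamma_*$, then $u=\Phi_{j,0}$ satisfies $\rho(u)\le\mathcal N(u)=\gamma_*$ and $d(u)=1$. Next let $u=\Phi_{1,0}+\Phi_{2,1}$. Since $\lambda_1=\lambda_2$, we have $\rho(u)\le\mathcal N(u)=|\tau|$, and \eqref{eq:dist} gives
\[
d(u)^2=2-\sup_{0\le y<1}(1-y)^\kappa(1+\kappa y)=1 .
\]
One of these two functions therefore attains the constant.

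A complex-valued function is a pair of real-valued ones, and $I$, $J$ and $M$ add over the pair. Hence \eqref{eq:N}, \eqref{eq:dist} and \eqref{eq:min} hold with every eigenvalue counted twice, and the same argument applies.
\end{proof}

\section*{Appendix: the basis functions belong to the energy space}

We show that $\Phi_{j,\ell}$ is a limit of functions in $C_c^\infty(\Co)$ in the norm \eqref{eq:norm}. Write $\alpha=\alpha_j$ and $\phi=e^{(\alpha)}_\ell$. For $v=\phi(t)\varphi_j(\theta)$, the right-hand side of \eqref{eq:norm} equals
\[
|\tau|\int_0^\infty\Bigl(t\phi'^2+\frac{\alpha^2}{4t}\phi^2+\frac t4\phi^2\Bigr)dt .
\]
This integral is finite. Indeed, the integrand decays exponentially at infinity, and near $0$ it is $O(t^{\alpha-1})$ if $\alpha>0$ and bounded if $\alpha=0$.

Choose $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and put $\chi_L(t)=\chi(L^{-1}\log t)$. As $L\to\infty$, dominated convergence handles all terms in the norm of $(1-\chi_L)v$ except the one in which $\chi_L$ is differentiated. Since $\phi$ is bounded, that term satisfies
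\[
\int_0^\infty t\,\chi_L'^2\,\phi^2\,dt\le\frac{\|\phi\|_\infty^2}{L}\int_\R\chi'^2\,ds\longrightarrow0 .
\]
Thus $\chi_Lv\to v$. For fixed $L$, the weights in \eqref{eq:norm} are bounded on the support of $\chi_L$. It then suffices to approximate $\varphi_j$ in $H^1_0(\Omega)$ by functions in $C_c^\infty(\Omega)$. No regularity of $\partial\Omega$ is needed. \qed

\end{document}
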